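# A direct proof that taut vf-categories and taut vu-categories are equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saadia and Tarantino proved that restricting from filters to ultrafilters is a 2-equivalence between taut vf-categories and taut vu-categories. We give a short proof from the definitions. An arrow indexed by a filter is a coherent family of arrows indexed by ultrafilters. One explicit formula determines the composite of such families, and the axioms follow by substitution into it.

## 1. Introduction

Virtual ultracategories, or vu-categories, were introduced in [S], [H] and [GMT]. Saadia and Yuksel [SY] introduced tautness. Saadia and Tarantino [ST] defined the filter analogue, vf-categories, and studied the forgetful 2-functor $\mathsf U\colon\mathsf{vfCAT}\to\mathsf{vuCAT}$. Their main result [ST, Theorem 3.3.3] is the last assertion below.

**Theorem.**

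1. *If $\mathcal Z$ is a taut vf-category, then $\mathsf U\mathcal Z$ is taut, and for every vf-category $\mathcal Y$ the functor*
$$\mathsf U\colon\mathsf{vfCAT}(\mathcal Y,\mathcal Z)\to\mathsf{vuCAT}(\mathsf U\mathcal Y,\mathsf U\mathcal Z)$$
*is an isomorphism of categories.*
2. *For every taut vu-category $\mathcal X$ there is a taut vf-category $\widehat{\mathcal X}$ with an isomorphism $\mathsf U\widehat{\mathcal X}\cong\mathcal X$.*

*Consequently $\mathsf U\colon\mathsf{vfCAT}_{\rm taut}\to\mathsf{vuCAT}_{\rm taut}$ is a 2-equivalence.*

**The previous proof.** The only earlier proof I know is that of [ST]. It represents arrows by vu-functors out of certain topological spaces, the walking arrows. Composition comes from a pushout of spaces, and tautness from a coequalizer. Both colimits must be shown to remain colimits among taut vu-categories. This is done by computing them in $\mathsf{vuCAT}$ as vu-posets and applying an orthogonality theorem for tautification maps [ST, §§2.5, 3.2]. That argument uses the identification of taut vu-posets with topological spaces, which goes back to Barr [Ba]. Several checks, including associativity of composition, are omitted there.

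**What is new.** We construct composition directly. The key observation is that every ultrafilter mapping to a dependent tensor product of filters can be thickened so that the map is itself a dependent tensor product (Lemma 1(b)). On such maps the composite is given by formula (4). A single extension lemma then gives both composition and tautness.

The proof needs no topological spaces, colimits of vu-categories, tautification, orthogonality or neighborhood structures. It assumes no result of [ST] or [SY], and it verifies every axiom. It also allows the source $\mathcal Y$ in part 1 to be non-taut, which [ST] does not state.

**What is borrowed.** Coherent families are an elementary description of the hom-sets used in [ST]. Lemma 1(c) and Proposition 2 condense the arguments of [ST, Lemmas 2.3.1 and 3.3.1]. Lemma 1(a) is standard. The ultrafilter of ultrafilters in Lemma 1(b) is a device familiar from Barr's theorem. Lemma 3 uses the view of tautness as a sheaf condition [SY, Remark 1.7].

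## 2. Definitions

We use the definitions of [ST] and assume the axiom of choice.

### Filters

Filters may be improper. An arrow $\phi\colon\tau\to\sigma$ of filters is a function, defined on a $\tau$-large set, under which $\sigma$-large sets have $\tau$-large preimages. Arrows, and filter-indexed families of any kind, are identified when they agree on a large set. The arrow $\phi$ is a *cover* if $\phi_*\tau=\sigma$. Every arrow between ultrafilters is a cover.

We write $1$ for the ultrafilter on a point, $\delta_K$ for the filter $\{K\}$, and $\tau\times\tau'$ for the filter generated by products of large sets.

Given filters $\sigma$ on $S$ and $\tau_s$ on $T_s$, a subset of $\coprod_sT_s$ belongs to $\sigma\cdot\tau_s$ if its fibre over $s$ is $\tau_s$-large for $\sigma$-almost all $s$. This is an ultrafilter when $\sigma$ and the $\tau_s$ are. As in [ST], we suppress the unit and associativity isomorphisms of this operation. We also shrink carriers to large subsets whenever we need functions or families to be defined everywhere.

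For arrows $\phi\colon\kappa\to\sigma$ and $\psi_k\colon\lambda_k\to\tau_{\phi k}$, put
$$\phi\cdot\psi_k\colon\kappa\cdot\lambda_k\to\sigma\cdot\tau_s,\qquad(k,\ell)\mapsto(\phi k,\psi_k\ell).$$
The *sum* of arrows $\psi_k\colon\lambda_k\to\tau$ along $\kappa$ is the case $\sigma=1$:
$$[\psi_k]_\kappa\colon\kappa\cdot\lambda_k\to\tau,\qquad(k,\ell)\mapsto\psi_k\ell.$$
We write $\mathrm{pr}\colon\kappa\cdot\lambda_k\to\kappa$ for the projection.

### Vf-categories and vu-categories

A *vf-category* has a class of points and, for each point $p$ and $\sigma$-family of points $(q_s)$, a set of arrows $u\colon p\to_\sigma q_s$ of *type* $\sigma$. It has:

- functorial reindexings $\phi^*u\colon p\to_\kappa q_{\phi k}$, for $\phi\colon\kappa\to\sigma$;
- identities $\mathsf i_p\colon p\to_1p$;
- composites $v_s\circ u\colon p\to_{\sigma\cdot\tau_s}r_{s,t}$, for $\sigma$-families $v_s\colon q_s\to_{\tau_s}r_{s,t}$.

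Composition is unital and associative, and satisfies
$$(\phi\cdot\psi_k)^*(v_s\circ u)=(\psi_k^*v_{\phi k})\circ(\phi^*u).\tag{R}$$
This equation combines the two compatibility axioms of [ST].

A *vf-functor* maps points to points and arrows to arrows of the same type, preserving all this structure. A *vf-transformation* $\xi\colon F\Rightarrow G$ consists of arrows $\xi_p\colon Fp\to_1Gp$ with $\xi_{q_s}\circ Fu=Gu\circ\xi_p$ for every $u\colon p\to_\sigma q_s$. The *vu-* notions are defined in the same way using only ultrafilters, and $\mathsf U$ discards the arrows of other types.

Let $\mathsf d_\kappa$ denote the reindexing of an identity along $\kappa\to1$. Applying (R) to $u=u\circ\mathsf i$ and to $u=\mathsf i\circ u$ gives, for $u$ of type $\sigma$,
$$[\psi_k]_\kappa^*u=(\psi_k^*u)\circ\mathsf d_\kappa,\qquad \mathrm{pr}^*u=\mathsf d_{\tau_s}\circ u,\tag{1}$$
where $\psi_k\colon\lambda_k\to\sigma$ and $\mathrm{pr}\colon\sigma\cdot\tau_s\to\sigma$.

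Let $\phi\colon\tau\to\sigma$ be a cover and let $u\colon p\to_\tau q_{\phi t}$.

- In a vf-category, $u$ is *$\phi$-reducible* if $\pi_1^*u=\pi_2^*u$, where $\pi_1,\pi_2\colon\tau\times_\sigma\tau\to\tau$ is the kernel pair of $\phi$. (The category of filters has finite limits [Bl].)
- In a vu-category, $u$ is *$\phi$-reducible* if $\psi_1^*u=\psi_2^*u$ for all arrows of ultrafilters $\psi_1,\psi_2$ with $\phi\psi_1=\phi\psi_2$.

In both cases, *taut* means that for every cover $\phi$, each $\phi$-reducible arrow is $\phi^*v$ for a unique $v$. Every arrow $\phi^*v$ is $\phi$-reducible, so **tautness makes reindexing along covers injective**.

## 3. Three facts about ultrafilters

A *probe* of a filter $\sigma$ is an arrow $x\colon\lambda\to\sigma$ whose domain is an ultrafilter. A *thickening* of $x$ is a probe $x\theta$, where $\theta$ is an arrow of ultrafilters. A class of probes of $\sigma$ is *dense* if it contains a thickening of every probe of $\sigma$.

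A probe of $\sigma\cdot\tau_s$ is *split* if it has the form $x\cdot y_k$ for probes $x\colon\kappa\to\sigma$ and $y_k\colon\lambda_k\to\tau_{xk}$.

**Lemma 1.**

*(a) The probes of $\sigma$ that factor through a given cover $\phi\colon\tau\to\sigma$ are dense.*

*(b) The split probes of $\sigma\cdot\tau_s$ are dense.*

*(c) Let $z\colon\rho\to\delta_K\cdot\lambda_k$ be a probe, and let $\kappa$ be the image of $\rho$ in $K$. Then the function $z$ is also an arrow $\rho\to\kappa\cdot\lambda_k$.*

*Proof.* (a) Let $x\colon\lambda\to\sigma$ be a probe. For $A\in\lambda$ and $B\in\tau$, the set $\{(\ell,t)\in A\times B:x\ell=\phi t\}$ is nonempty, because $\phi(B)\in\sigma$. These sets form a filter base. Take an ultrafilter $\rho$ containing them. The projections $\theta\colon\rho\to\lambda$ and $y\colon\rho\to\tau$ satisfy $x\theta=\phi y$.

(b) Let $z\colon\rho\to\sigma\cdot\tau_s$ be a probe, with $\rho$ carried by $R$. Write $z(r)=(fr,gr)$ and $R_s=f^{-1}(s)$. Let $A$ be the set of pairs $a=(s_a,\nu_a)$, where $\nu_a$ is an ultrafilter on $R_{s_a}$ such that $g$ restricts to a probe $g_a\colon\nu_a\to\tau_{s_a}$. For $B\subseteq R$ put
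$$B^+=\{a\in A:B\cap R_{s_a}\in\nu_a\}.$$

Suppose $B\in\rho$. The complement of $z(B)$ is not $(\sigma\cdot\tau_s)$-large, so for some $s$ the set $g(B\cap R_s)$ meets every $\tau_s$-large set. Hence some ultrafilter on $R_s$ contains $B\cap R_s$ and the preimages of all $\tau_s$-large sets. Thus $B^+\neq\emptyset$.

Since $(B\cap C)^+=B^+\cap C^+$, there is an ultrafilter $\alpha$ on $A$ containing $B^+$ for all $B\in\rho$. This says that $\theta(a,r)=r$ is an arrow $\alpha\cdot\nu_a\to\rho$. The map $x(a)=s_a$ is a probe $\alpha\to\sigma$, since $x^{-1}(S_0)=(f^{-1}S_0)^+$. Finally, $z\theta=x\cdot g_a$.

(c) Let $B\in\kappa\cdot\lambda_k$, and let $K_0\in\kappa$ be the set of indices over which $B$ has large fibre. The set $B\cup\mathrm{pr}^{-1}(K\setminus K_0)$ belongs to $\delta_K\cdot\lambda_k$. Both this set and $\mathrm{pr}^{-1}(K_0)$ therefore belong to $z_*\rho$, and their intersection is contained in $B$. ∎

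## 4. Coherent families and part 1

**Definition.** Let $p$ be a point of a vu-category, $\sigma$ any filter, and $(q_s)$ a $\sigma$-family of points. A *coherent family* $u\colon p\to_\sigma q_s$ assigns to every probe $x\colon\lambda\to\sigma$ an arrow $u(x)\colon p\to_\lambda q_{x\ell}$, so that
$$u(x\theta)=\theta^*u(x),\tag{C1}$$
$$u([x_k]_\kappa)=u(x_k)\circ\mathsf d_\kappa.\tag{C2}$$
Here $x\theta$ is any thickening of $x$, and $(x_k)$ is any family of probes indexed by an ultrafilter $\kappa$.

Every probe $x\colon\lambda\to\sigma$ factors through the arrow $\iota_\nu\colon\nu\to\sigma$ given by the identity function, where $\nu=x_*\lambda$. By (C1), a coherent family is determined by its values on the $\iota_\nu$. So the coherent families $p\to_\sigma q_s$ form a set. An improper filter has no probes and exactly one such family, and needs no separate treatment.

For an arrow $w$ of a vf-category $\mathcal Y$, the family $x\mapsto x^*w$ is coherent in $\mathsf U\mathcal Y$, by (1).

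**Proposition 2.** *Let $\mathcal Z$ be a taut vf-category.*

*(a) Parallel arrows with equal reindexings along a dense class of probes are equal.*

*(b) Every coherent family in $\mathsf U\mathcal Z$ is $x\mapsto x^*w$ for a unique arrow $w$ of $\mathcal Z$.*

*Proof.* Fix the type $\sigma$, and let $N$ be the set of ultrafilters refining it. Their intersection is $\sigma$, so
$$c=[\iota_\nu]_{\delta_N}\colon\delta_N\cdot\nu\to\sigma$$
is a cover.

(a) Reindexing along covers is injective, so the two arrows have equal reindexings along all probes. By (1), $c^*w=(\iota_\nu^*w)\circ\mathsf d_{\delta_N}$ for every $w$ of type $\sigma$. Thus the arrows have equal reindexings along $c$, and are equal.

(b) Let $u$ be coherent and put $v=u(\iota_\nu)\circ\mathsf d_{\delta_N}$. By Lemma 1(c), any probe $z$ of $\delta_N\cdot\nu$ factors as $\rho\xrightarrow{z'}\kappa\cdot\nu\to\delta_N\cdot\nu$ for an ultrafilter $\kappa$ on $N$. By (R), (C2) and (C1),
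$$z^*v=z'^*\bigl(u(\iota_\nu)\circ\mathsf d_\kappa\bigr)=z'^*u([\iota_\nu]_\kappa)=u(cz).$$
For the kernel pair of $c$, the arrows $\pi_1^*v$ and $\pi_2^*v$ therefore agree along every probe. They are equal by (a), so $v=c^*w$ for some $w$. Every probe $x$ of $\sigma$ factors through some $\iota_\nu$, and so has the form $cz$. Hence $x^*w=z^*v=u(x)$. Uniqueness follows from (a). ∎

**Proof of part 1.** *Tautness.* Let $u$ be $\phi$-reducible in $\mathsf U\mathcal Z$. Then $\pi_1^*u$ and $\pi_2^*u$ agree along every probe of the kernel pair of $\phi$. By Proposition 2(a), $u$ is $\phi$-reducible in $\mathcal Z$, so it has a unique reduction.

*Functors.* Let $G\colon\mathsf U\mathcal Y\to\mathsf U\mathcal Z$ be a vu-functor. It preserves (C1) and (C2). So for each arrow $u$ of $\mathcal Y$ there is a unique arrow $\bar Gu$ of $\mathcal Z$ with
$$x^*\bar Gu=G(x^*u)\quad\text{for all probes }x.$$
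Any vf-functor extending $G$ must satisfy this equation. Taking $x=\mathrm{id}$ shows that $\bar G$ extends $G$, and in particular preserves identities. It preserves reindexing because
$$x^*\bar G(\phi^*u)=G((\phi x)^*u)=x^*\phi^*\bar Gu.$$
By (R), the reindexings of $\bar G(v_s\circ u)$ and $\bar Gv_s\circ\bar Gu$ along a split probe $x\cdot y_k$ both equal $G(y_k^*v_{xk})\circ G(x^*u)$. Split probes are dense, so $\bar G$ preserves composition.

*Transformations.* Let $F,G\colon\mathcal Y\to\mathcal Z$ be vf-functors and $\xi\colon\mathsf UF\Rightarrow\mathsf UG$ a vu-transformation. For $u\colon p\to_\sigma q_s$ and any probe $x$ of $\sigma$,
$$x^*(\xi_{q_s}\circ Fu)=\xi_{q_{x\ell}}\circ F(x^*u)=G(x^*u)\circ\xi_p=x^*(Gu\circ\xi_p).$$
By Proposition 2(a), the same components form a vf-transformation. ∎

## 5. Composition and part 2

Fix a taut vu-category $\mathcal X$. By (C1) and injectivity of reindexing, **coherent families that agree on a dense class of probes are equal**.

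**Lemma 3 (extension).** *Let $D$ be a dense class of probes of $\sigma$, closed under sums along ultrafilters. Suppose arrows $w(x)\colon p\to_\lambda q_{x\ell}$ are given for the probes $x\colon\lambda\to\sigma$ in $D$. Suppose they satisfy (C2), and that*
$$x\theta=x'\theta'\quad\Longrightarrow\quad\theta^*w(x)=\theta'^*w(x')\tag{2}$$
*for all $x,x'\in D$ and arrows of ultrafilters $\theta,\theta'$. Then $w$ extends to a unique coherent family.*

*Proof.* Given a probe $z$, choose $\theta$ with $z\theta\in D$. By (2), $w(z\theta)$ is $\theta$-reducible. Define $u(z)$ by
$$\theta^*u(z)=w(z\theta).\tag{3}$$
Then (3) also holds for any other $\theta'$ with $z\theta'\in D$. Indeed, Lemma 1(a) gives arrows of ultrafilters $\psi,\psi'$ with $\theta\psi=\theta'\psi'$. Hence
$$\psi'^*\theta'^*u(z)=\psi^*w(z\theta)=\psi'^*w(z\theta'),$$
and we cancel $\psi'^*$. In particular, $u$ extends $w$.

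For (C1), given a thickening $z\psi$, choose $\theta$ with $z\psi\theta\in D$. Then $\theta^*u(z\psi)=w(z\psi\theta)=\theta^*\psi^*u(z)$, and we cancel $\theta^*$.

For (C2), given probes $z_k$, choose $\theta_k$ with $z_k\theta_k\in D$, and put $\theta=\mathrm{id}_\kappa\cdot\theta_k$. Then
$$\theta^*u([z_k]_\kappa)=w([z_k\theta_k]_\kappa)=w(z_k\theta_k)\circ\mathsf d_\kappa=\theta^*\bigl(u(z_k)\circ\mathsf d_\kappa\bigr),$$
and we cancel $\theta^*$ again. Uniqueness follows from density. ∎

In both applications, $w(x)$ is defined using a presentation of $x$. We check (2) for arbitrary presentations. The case $\theta=\theta'=\mathrm{id}$ then shows that $w$ is well defined.

**Lemma 4 (composition).** *Let $u\colon p\to_\sigma q_s$ and $v_s\colon q_s\to_{\tau_s}r_{s,t}$ be coherent families. There is a unique coherent family $v_s\circ u\colon p\to_{\sigma\cdot\tau_s}r_{s,t}$ such that, for every split probe,*
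$$\boxed{(v_s\circ u)(x\cdot y_k)=v_{xk}(y_k)\circ u(x).}\tag{4}$$

*Proof.* Denote the right side by $w(x,y_k)$. We apply Lemma 3 to the split probes, which are dense by Lemma 1(b). We use three identities, in which $\alpha$ and $\kappa_a$ are ultrafilters, $\phi$ and $\psi_j$ are arrows of ultrafilters, and $\mathrm{pr}\colon\alpha\cdot\kappa_a\to\alpha$:
$$(\phi\cdot\psi_j)^*w(x,y_k)=w(x\phi,\;y_{\phi j}\psi_j),\tag{5}$$
$$w([x_a]_\alpha,\;y_{a,k})=w(x_a,y_{a,k})\circ\mathsf d_\alpha,\tag{6}$$
$$w(x\,\mathrm{pr},\;y_{a,k})=w(x,\;[y_{a,k}]_{\kappa_a}).\tag{7}$$
Identity (5) is (R) and (C1). Identity (6) is (C2) for $u$, followed by associativity. The two sides of (7) are the two bracketings of $v_{xa}(y_{a,k})\circ\mathsf d_{\kappa_a}\circ u(x)$, by (C1) and (1) on the left and by (C2) for $v_{xa}$ on the right.

Since $[x_a\cdot y_{a,k}]_\alpha=[x_a]_\alpha\cdot y_{a,k}$, split probes are closed under sums, and (6) is (C2) for $w$.

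It remains to prove (2). Suppose
$$(x\cdot y_k)\,\theta=(x'\cdot y'_{k'})\,\theta',\qquad\theta\colon\rho\to\kappa\cdot\lambda_k,\quad\theta'\colon\rho\to\kappa'\cdot\lambda'_{k'}.\tag{8}$$
Since reindexing is injective, we may precompose $\theta$ and $\theta'$ with any common arrow of ultrafilters.

*Step 1: split $\theta$ and $\theta'$ over $S$.* Put $K_s=x^{-1}(s)$ and $\Lambda_s=\delta_{K_s}\cdot\lambda_k$. Group the carrier of $\kappa\cdot\lambda_k$ according to the value of $xk$. Then $\kappa\cdot\lambda_k$ refines $\sigma\cdot\Lambda_s$, because $x$ is an arrow $\kappa\to\sigma$. So $\theta$ is a probe of $\sigma\cdot\Lambda_s$. Likewise $\theta'$ is a probe of $\sigma\cdot\Lambda'_s$.

By (8) these probes have the same $S$-component, so together they form a probe of $\sigma\cdot(\Lambda_s\times\Lambda'_s)$. Applying Lemma 1(b) to it, we may assume that
$$\rho=\alpha\cdot\nu_a,\qquad\theta=\bar x\cdot\theta_a,\qquad\theta'=\bar x\cdot\theta'_a,$$
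for probes $\bar x\colon\alpha\to\sigma$, $\ \theta_a\colon\nu_a\to\Lambda_{\bar xa}$ and $\theta'_a\colon\nu_a\to\Lambda'_{\bar xa}$.

*Step 2: compute.* Let $\kappa_a$ be the image of $\nu_a$ in $K_{\bar xa}$. By Lemma 1(c), $\theta_a$ is an arrow of ultrafilters $\nu_a\to\kappa_a\cdot\lambda_k$. Put $g(a,k)=k$. The image of $\alpha\cdot\kappa_a$ under $g$ is the image of $\rho$ under $\mathrm{pr}\,\theta$, which is $\kappa$. So $\theta$ factors into arrows of ultrafilters as
$$\alpha\cdot\nu_a\xrightarrow{\ \mathrm{id}\cdot\theta_a\ }\alpha\cdot(\kappa_a\cdot\lambda_k)=(\alpha\cdot\kappa_a)\cdot\lambda_k\xrightarrow{\ g\cdot\mathrm{id}\ }\kappa\cdot\lambda_k .$$
Moreover $xg=\bar x\,\mathrm{pr}$. Put $\bar y_a=[y_k]_{\kappa_a}\theta_a$. Using (5), (7) and (5) in turn,
$$\theta^*w(x,y_k)=(\mathrm{id}\cdot\theta_a)^*w(\bar x\,\mathrm{pr},y_k)=(\mathrm{id}\cdot\theta_a)^*w(\bar x,[y_k]_{\kappa_a})=w(\bar x,\bar y_a).$$
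In the same way, $\theta'^*w(x',y'_{k'})=w(\bar x,\bar y'_a)$. Equation (8) now reads $\bar x\cdot\bar y_a=\bar x\cdot\bar y'_a$. This means that $\bar y_a=\bar y'_a$ for $\alpha$-almost all $a$, which proves (2). ∎

**Proof of part 2.** Let $\widehat{\mathcal X}$ have the points of $\mathcal X$, with coherent families as arrows. Define reindexing by $(\phi^*u)(x)=u(\phi x)$. This is functorial, and $\phi^*u$ is coherent because $\phi[x_k]_\kappa=[\phi x_k]_\kappa$. The identity of $p$ is the family $x\mapsto x^*\mathsf i_p$, which is coherent by (1). Composition is given by Lemma 4. By (4), it depends on $v_s$ only for $\sigma$-almost all $s$.

*Units.* Under $\sigma\cdot1=\sigma=1\cdot\sigma$, a probe $x$ equals both $x\cdot\mathrm{id}_1$ and $\mathrm{id}_1\cdot x$. By (4), the two composites of $u$ with identities take the values $\mathsf i\circ u(x)$ and $u(x)\circ\mathsf i$ at $x$. Both equal $u(x)$.

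*Axiom (R).* At a split probe $x\cdot y_j$, both sides take the value $v_{\phi xj}(\psi_{xj}y_j)\circ u(\phi x)$. They are equal by density.

*Associativity.* Let $u$, $v_s$, $w_{s,t}$ be composable. The probes of the form
$$(x\cdot y_k)\cdot z_{k,\ell}=x\cdot(y_k\cdot z_{k,\ell})$$
are dense in the type of the triple composite. To see this, thicken a given probe to a split probe $e\cdot z_j$, choose $\theta$ with $e\theta$ split, and thicken again along $\theta\cdot\mathrm{id}$. At such a probe, (4) evaluates the two bracketings of $w_{s,t}\circ v_s\circ u$ to the two bracketings of
$$w_{xk,\,y_k\ell}(z_{k,\ell})\circ v_{xk}(y_k)\circ u(x).$$
These agree in $\mathcal X$. Thus $\widehat{\mathcal X}$ is a vf-category.

*Tautness.* Let $\phi\colon\tau\to\sigma$ be a cover and $u$ a $\phi$-reducible coherent family. The probes $\phi y$, with $y$ a probe of $\tau$, are dense by Lemma 1(a). Put $w(\phi y)=u(y)$.

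If $\phi y\theta=\phi y'\theta'$, then $(y\theta,y'\theta')$ is a probe of $\tau\times_\sigma\tau$. Evaluating $\pi_1^*u=\pi_2^*u$ at it gives $\theta^*u(y)=\theta'^*u(y')$, which is (2). Closure under sums and (C2) follow from $[\phi y_k]_\kappa=\phi[y_k]_\kappa$. By Lemma 3, there is a unique coherent family $v$ with $v(\phi y)=u(y)$ for all $y$, that is, with $\phi^*v=u$.

*The underlying vu-category.* If $\sigma$ is an ultrafilter, then $u\mapsto u(\mathrm{id}_\sigma)$ is a bijection from coherent families of type $\sigma$ to arrows of $\mathcal X$ of type $\sigma$. By (C1) and (1), its inverse sends $w$ to $x\mapsto x^*w$. It preserves identities by definition, reindexing by (C1), and composition by (4) with $x$ and all $y_k$ identities. Hence $\mathsf U\widehat{\mathcal X}\cong\mathcal X$. ∎

**The 2-equivalence.** By part 1, $\mathsf U$ restricts to the taut objects and is an isomorphism on their hom-categories. Therefore $\mathcal X\mapsto\widehat{\mathcal X}$ extends uniquely to a 2-functor for which the isomorphisms $\mathsf U\widehat{\mathcal X}\cong\mathcal X$ of part 2 are 2-natural. Taking $\mathcal X=\mathsf U\mathcal Z$, these isomorphisms lift uniquely through $\mathsf U$ to 2-natural isomorphisms $\widehat{\mathsf U\mathcal Z}\cong\mathcal Z$. This proves the Theorem. ∎
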